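\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\Khr}{\overline{\operatorname{Kh}}_{\mathrm{odd}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\wri}{\operatorname{wr}}

\title{Odd Khovanov homology of closed 3-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integral odd Khovanov homology of every closed 3-braid. We describe the odd cube of resolutions by bimodules over a superalgebra of rank six, where two full twists cancel down to one period of a projective resolution. Starting from an explicit list of initial braids, each insertion of two full twists then shifts the homology and adds a fixed block of seven cyclic groups. It follows that the torsion is a sum of copies of $\Z/2$ and $\Z/3$, and that the homology can be computed in polynomial time. We also show that a closed 3-braid of non-zero determinant is quasi-alternating exactly when its odd Khovanov homology is torsion-free.
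\end{abstract}

\tableofcontents

\section{Introduction}

Odd Khovanov homology is a categorification of the Jones polynomial due to Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}. It agrees with the even theory modulo 2, but over the integers the two behave very differently. Its reduced version has torsion already for small knots \cite{Shu}, and torsion of every order occurs among 3-strand pretzel links \cite{ES}. Few infinite families have been computed completely, the main ones being quasi-alternating links \cite{ORS} and the torus links $T(3,n)$ \cite{SchOdd}.

For closed 3-braids the even theory is by now well understood. After work of Turner \cite{Tur} and of Chandler, Lowrance, Sazdanovi\'c and Summers \cite{CLSS}, Sch\"utz \cite{Sch3} treated all of them and proved the conjecture of Przytycki and Sazdanovi\'c \cite{PSaz} that only torsion of order 2 occurs. Kelom\"aki and Sch\"utz \cite{KelSch} then gave a polynomial time algorithm, which is the 3-strand case of a conjecture of Przytycki and Silvero \cite{PSil}. To our knowledge the corresponding problems in the odd theory have remained open: what is the homology, which torsion can occur, and can it be computed in polynomial time? The even results do not answer these questions, as they say nothing about the odd theory away from the prime 2. In this article we answer all three.

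Let $\Delta=\sigma_1\sigma_2\sigma_1$, so that $\Delta^2$ is the full twist. For a 3-braid $b$ with closure $\widehat b$ and exponent sum $\wri(b)$ we renormalize the reduced odd Khovanov homology as
\[
\cH^{h,q}(b)=\Khr^{\,h,\,q+\wri(b)}(\widehat b;\Z),\qquad \delta=q-2h .
\]
We write $G(h,q)$ for a group $G$ placed in bidegree $(h,q)$, and $[a]\{c\}$ for the shift which raises $h$ by $a$ and $q$ by $c$. The block that repeats is
\[
\cB=\Z(0,-2)\oplus\Z(2,2)\oplus\Z/2(4,4)\oplus\Z/3(5,6)\oplus\Z/2(6,8)\oplus\Z(7,10)\oplus\Z(9,14).
\]
Call $b$ \emph{admissible} if $\cH(b)$ vanishes for $\delta>0$ and is torsion-free for $\delta=0$.

\begin{theorem}\label{thm:recursion}
If $b$ is an admissible 3-braid, then $\Delta^4b$ is admissible and
\[
\cH(\Delta^4b)\cong \cB\oplus\cH(b)[8]\{12\}.
\]
\end{theorem}

Together with a computation of the initial cases, this recursion covers every 3-braid.

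\begin{theorem}\label{thm:main}
Up to conjugation and mirror image, every non-trivial 3-braid is $\Delta^{4m}v$, where $m\geq0$ and $v$ is one of the braids in Table \ref{table}. The groups $\cH(v)$ are those displayed in the table, and
\[
\cH(\Delta^{4m}v)\cong\bigoplus_{i=0}^{m-1}\cB[8i]\{12i\}\ \oplus\ \cH(v)[8m]\{12m\}.
\]
\end{theorem}

The homology of a mirror image is obtained by duality, and the unreduced homology consists of two copies of the reduced one. So Theorem \ref{thm:main} determines both versions for all closed 3-braids.

\begin{corollary}\label{cor:torsion}
The torsion in the odd Khovanov homology of a closed 3-braid is a direct sum of copies of $\Z/2$ and $\Z/3$. The multiplicities of $\Z$, $\Z/2$ and $\Z/3$ in all bidegrees can be computed in time polynomial in the length of the braid word.
\end{corollary}

\begin{corollary}\label{cor:qa}
A closed 3-braid with non-zero determinant is quasi-alternating if and only if its odd Khovanov homology is torsion-free.
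\end{corollary}

Our method is to move the cancellations from the closed link to the open braid. Tangle versions of the odd theory exist \cite{NP,SV}, but on three strands a much smaller model suffices. We use the twist complexes of Khovanov--Seidel \cite{KhS} and Seidel--Thomas \cite{ST} for a zigzag algebra with one odd arrow. The idea that full twists produce a projective resolution, and hence Hochschild homology, is due to Rozansky \cite{Roz} in the even setting. The shape of Theorem \ref{thm:main}, a torus link part plus a shifted copy of a simpler link, is the one found by Sch\"utz \cite{Sch3} in the even theory. To match our signs with those of \cite{ORS} we use homotopies which slide a dot across a crossing; for these in the odd theory see \cite{Man,MW}. The torus links of \cite{SchOdd} are computed again along the way.

\textbf{Structure of the paper.} Section \ref{sec:prelim} recalls discrete Morse theory, odd Khovanov homology and the classification of 3-braids. Section \ref{sec:bimodules} introduces the bimodule complexes and states two propositions about them. All of the results above are deduced from these in Section \ref{sec:main}, and the two propositions are proven in Sections \ref{sec:proofclosure} and \ref{sec:prooftwist}. No computer calculations are used.

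\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic discrete Morse theory}

Let $C$ be a bounded complex over an additive category, with each term written as a finite direct sum. Draw an arrow for each non-zero component of the differential. A \emph{Morse matching} is a set of pairwise disjoint invertible arrows such that reversing them creates no directed cycle.

\begin{theorem}[Sk\"oldberg \cite{Sko06}]\label{thm:morse}
Given a Morse matching, $C$ is homotopy equivalent to a complex on the unmatched summands. Its differential is the sum over all directed paths, where a reversed arrow $f$ contributes $-f^{-1}$.
\end{theorem}

\subsection{Odd Khovanov homology}\label{sec:odd}

We recall the reduced complex of \cite{ORS}. Fix a link diagram with $n_+$ positive and $n_-$ negative crossings. At each crossing choose an arrow joining the two arcs of the 0-smoothing. Rotating it by a quarter turn clockwise gives an arrow for the 1-smoothing. For a resolution $I$ let $V(I)$ be the group of integer combinations of its circles with coefficient sum zero, and put $\Lambda^*V(I)$ at the vertex $I$ of the cube. If $V(I)$ has rank $r$, then $\Lambda^kV(I)$ has homological degree $h=|I|-n_-$ and quantum degree $r-2k+h+n_+-n_-$.

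A merge acts by the map induced by identifying two circles. A split acts by $\omega\mapsto(a-a')\wedge\tilde\omega$, where the arrow points from the new circle $a$ to the new circle $a'$ and $\tilde\omega$ is any lift of $\omega$. The composites around a square face are non-zero and agree up to sign, with one exception. In a \emph{ladybug} face the initial vertex has a circle with two interlaced arrows, and both composites vanish. Ladybugs come in two types, X and Y, which are interchanged by reversing either arrow.

The differential is obtained by putting signs on the edges so that all other faces anticommute, and so that the product of the signs around a ladybug is $+1$ for one of the two types and $-1$ for the other. The homology $\Khr$ is a link invariant and does not depend on these choices \cite{ORS,Put}. We use the following facts.

\begin{enumerate}
\item[(O1)] The unreduced homology is $\Khr\{1\}\oplus\Khr\{-1\}$. Resolving one crossing gives a skein exact sequence. The graded Euler characteristic of $\Khr(L)$ is the Jones polynomial $J(L)$, written in the variable $\mathsf q$ and equal to $1$ for the unknot \cite{ORS}.
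\item[(O2)] Mirroring moves the free part in bidegree $(h,j)$ to $(-h,-j)$ and the torsion to $(1-h,-j)$ \cite{LP}. Reversing a component which has linking number $\ell$ with the rest of the link shifts the homology by $[-2\ell]\{-6\ell\}$.
\item[(O3)] If $L$ is quasi-alternating, then $\Khr^{\,h,j}(L)$ is free and vanishes unless $j-2h=-\sigma(L)$; see \cite[Section 5]{ORS} and \cite{MO}. Here the positive trefoil has signature $-2$.
\end{enumerate}
For instance, the closure of $\sigma_1^p\sigma_2$ is $T(2,p)$, and (O3) gives
\begin{equation}\label{eq:T2p}
\cH(\sigma_1^p\sigma_2)=\Z(0,-2)\oplus\bigoplus_{j=2}^p\Z(j,2j-2)\qquad(p\geq1).
\end{equation}

\subsection{Conjugacy classes of 3-braids}\label{sec:murasugi}

We call a word in $\sigma_1^{-1}$ and $\sigma_2$ \emph{alternating} if both letters occur in it. By Murasugi \cite{Mur}, every 3-braid is conjugate to one of
\[
\Delta^{2k}w\ \ (w\text{ alternating}),\qquad \Delta^{2k}\sigma_1^r\ \ (r\in\Z),\qquad \Delta^{2k}\sigma_1^{-p}\sigma_2^{-1}\ \ (p=1,2,3),
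\]
with $k\in\Z$. For alternating $w$ the closure of $\Delta^{2k}w$ has signature $-4k-\wri(w)$ \cite{Erle}, and it is quasi-alternating when $|k|\leq1$ \cite[Section 8]{Bal}. Hence by (O3)
\begin{equation}\label{eq:thin}
\cH(\Delta^{2k}w)\text{ is free and lies on }\delta=-2k\qquad(w\text{ alternating},\ k=0,1).
\end{equation}
From the identity $\Delta^2=\sigma_1^2\,\sigma_2\sigma_1^2\sigma_2$ we get the conjugacy
\begin{equation}\label{eq:conj}
\Delta^2\sigma_1^{-p}\sigma_2^{-1}\sim\sigma_1^{4-p}\sigma_2\qquad(p\in\Z).
\end{equation}

\section{Bimodule complexes for 3-braids}\label{sec:bimodules}

\subsection{The zigzag superalgebra}

Our modules carry the bigrading $(h,q)$ and a parity $|\cdot|\in\Z/2$. Only the parity creates signs. A homogeneous bimodule map satisfies $f(amb)=(-1)^{|f||a|}af(m)b$, and $(f\otimes g)(m\otimes n)=(-1)^{|g||m|}f(m)\otimes g(n)$. The parity shift $\Pi M$ consists of the symbols $\pi m$, with $a(\pi m)b=(-1)^{|a|}\pi(amb)$. Differentials are odd and have bidegree $(1,0)$. A complex with even differentials is brought to this form by applying $\Pi$ to every other term. Parity shifts do not affect any of the bigraded groups below, and we often omit them.

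Let $A$ be the path algebra over $\Z$ of the quiver with two vertices and one arrow in each direction, modulo all paths of length three. It has the basis
\[
e_1,\quad e_2,\quad \alpha=e_1\alpha e_2,\quad \beta=e_2\beta e_1,\quad x_1=\alpha\beta,\quad x_2=\beta\alpha .
\]
Both arrows have bidegree $(0,-1)$. We declare $\alpha$ to be odd and $\beta$ to be even. The \emph{centre} $Z(M)$ of a bimodule is spanned by the homogeneous $m$ with $am=(-1)^{|a||m|}ma$ for all homogeneous $a$. Thus $Z(A)=\langle1,x_1,x_2\rangle$. For $c\in\langle x_1,x_2\rangle$ the formulas
\[
L_c(m)=cm,\qquad R_c(m)=(-1)^{|m|}mc
\]
define odd endomorphisms of every bimodule. They supercommute with all bimodule maps, they agree on $A$, and $R_c\otimes1=1\otimes L_c$ on a tensor product over $A$.

Put $P_{ij}=Ae_i\otimes e_jA$ and $U_i=P_{ii}$, and let $\mu_i\colon U_i\to A$ be the multiplication. Multiplying by $\alpha$ and $\beta$ shows that
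\[
z_1=x_1\otimes e_1-e_1\otimes x_1-\beta\otimes\alpha,\qquad z_2=x_2\otimes e_2-e_2\otimes x_2+\alpha\otimes\beta
\]
are central in $U_1$ and $U_2$. So $\eta_i(a)=z_ia$ is an odd bimodule map $A\to U_i$. Note that $\mu_1(z_1)=-x_2$ and $\mu_2(z_2)=x_1$. Define
\[
W(\sigma_i)=\big(A\xrightarrow{\ \eta_i\ }U_i[1]\{2\}\big),\qquad W(\sigma_i^{-1})=\big(\Pi U_i[-1]\xrightarrow{\ \mu_i\ }A\big).
\]
For a braid word $b$, let $W(b)$ be the tensor product over $A$ of the complexes of its letters. It has one summand $A$, in bidegree $(0,0)$. All other summands are sums of shifted $P_{ij}$.

Each crossing also has an even map $\chi$ of bidegree $(-1,-2)$. For $\sigma_i$ it is $\mu_i$, and for $\sigma_i^{-1}$ it is $a\mapsto\pi z_ia$. The element $x_2$ annihilates $U_1$ on both sides, and $x_1$ annihilates $U_2$. Evaluating on the generators of $A$ and $U_i$ therefore gives
\begin{equation}\label{eq:slide}
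d\chi-\chi d=
\begin{cases}
L_{x_1+x_2}-R_{x_1}&\text{on }W(\sigma_1),\\
L_{x_1}-R_{x_1+x_2}&\text{on }W(\sigma_1^{-1}),\\
L_{x_2}-R_{x_1+x_2}&\text{on }W(\sigma_2),\\
L_{x_1+x_2}-R_{x_2}&\text{on }W(\sigma_2^{-1}).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:twostrand}
For $p\geq1$ the complex $W(\sigma_1^p)$ is homotopy equivalent to
\[
A\xrightarrow{\ \eta_1\ }U_1[1]\{2\}\longrightarrow U_1[2]\{4\}\longrightarrow\cdots\longrightarrow U_1[p]\{2p\},
\]
where each unlabelled map sends $e_1\otimes e_1$ to $\pm(x_1\otimes e_1-e_1\otimes x_1)$.
\end{lemma}

\begin{proof}
Write $e=e_1$ and $x=x_1$. Tensor the displayed complex on the left with $W(\sigma_1)$, and let $U^j$ be its term in degree $j\geq1$. The bimodule $U_1\otimes_AU^j=Ae\otimes eAe\otimes eA$ has two summands, according to whether the middle factor is $e$ or $x$. The map $\eta_1\otimes1$ sends the generator of $A\otimes_AU^j$ to $x\otimes e\otimes e-e\otimes x\otimes e$. So we can match $A\otimes_AU^j$ with the $x$-summand, for all $j$ at once. No arrow decreases $j$, and there is no cycle for a fixed $j$, so this is a Morse matching.

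It leaves $A$ and one copy of $U_1$ in each degree $1,\dots,p+1$. The first differential is $\eta_1$. Each later one sends the generator to $\pm(e\otimes x\otimes e-e\otimes e\otimes x)$, and the path through the reversed arrow replaces $e\otimes x\otimes e$ by $x\otimes e\otimes e$. The lemma follows by induction.
\end{proof}

\subsection{Closing the braid}

The \emph{trace} $\tr M$ is the quotient of $M$ by the elements $am-(-1)^{|a||m|}ma$. It is a functor for maps of either parity. We have $\tr P_{ij}\cong e_jAe_i$, and $\tr A$ has the basis $e_1,e_2,x$, where $x$ is the common class of $x_1$ and $x_2$. The three-component unlink needs a group of rank four, so we will add one generator.

For homogeneous $m\in M$ let $m_i\colon U_i\to M$ be the bimodule map of parity $|m|$ with $m_i(e_i\otimes e_i)=e_ime_i$. Put $N(m)=m_1(z_1)+m_2(z_2)$.

\begin{lemma}\label{lem:N}
This defines a map $N\colon\tr M\to Z(M)$ of $q$-degree $-2$, which commutes with all homogeneous bimodule maps. It is an isomorphism for $M=P_{ij}$. For $M=A$ we have $N(e_1)=-x_2$, $N(e_2)=x_1$ and $N(x)=0$.
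\end{lemma}

\begin{proof}
Naturality and the values on $A$ are immediate. It suffices to check that $N$ kills the commutators with the two arrows, and indeed
\begin{align*}
N(\alpha m)&=-\alpha mx_1-x_2m\alpha=(-1)^{|m|}N(m\alpha)&&\text{for }m\in e_2Me_1,\\
N(\beta m)&=(-1)^{|m|}x_1m\beta-\beta mx_2=N(m\beta)&&\text{for }m\in e_1Me_2.
\end{align*}
The basis $e_i\otimes e_i$, $x_i\otimes e_i$ of $\tr P_{ii}$ is sent to $z_i$, $-x_i\otimes x_i$. The generators $\beta\otimes e_2$ of $\tr P_{12}$ and $\alpha\otimes e_1$ of $\tr P_{21}$ are sent to $x_1\otimes\beta-\beta\otimes x_2$ and $-x_2\otimes\alpha-\alpha\otimes x_1$. A central element lies in $e_1Me_1\oplus e_2Me_2$, which has rank at most five here. Imposing the two conditions for $\alpha$ and $\beta$ shows that the listed images are bases of the centres.
\end{proof}

Let $\cC$ be the full subcategory of finite direct sums of shifts of the $P_{ij}$ and of $A$, where the $q$-shifts of $A$ are required to be multiples of 12. For $M\in\cC$ let $\Cl(M)$ be $\tr M$ together with one new free generator $u$ for each summand $A$. We set $N(u)$ equal to the unit of that summand, so $u$ has $q$-degree two higher than this unit. By Lemma \ref{lem:N}, the map $N\colon\Cl(M)\to Z(M)$ is onto, and its kernel lies in $q$-degrees congruent to $-2$ modulo 12.

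Let $f\colon M\to M'$ have $q$-degree $0$ or $-2$. We let $\Cl(f)$ be $\tr f$ on $\tr M$, and we let $\Cl(f)(u)$ be the homogeneous element whose image under $N$ is $f(N(u))$. This element is unique, because its degree is $2$ or $0$ modulo 12. Uniqueness also shows that $\Cl(gf)=\Cl(g)\Cl(f)$ whenever $f$, $g$ and $gf$ have $q$-degree $0$ or $-2$. In particular, $\Cl$ takes complexes, homotopy equivalences and termwise split exact sequences in $\cC$ to the same for abelian groups.

\begin{proposition}\label{prop:closure}
For every braid word $b$, the cube $\Cl(W(b))$ is isomorphic to a reduced odd Khovanov complex of $\widehat b$, shifted by $\{-\wri(b)\}$. Hence its homology is $\cH(b)$.
\end{proposition}

\subsection{A periodic resolution}

Put $\ell_{2c}=3c$ and $\ell_{2c+1}=3c+1$. Let $Q_n$ be the projective bimodule with one generator $[p]=e_i[p]e_j$ for each of the two paths $p=e_ipe_j$ of length $\ell_n$ in the quiver. The generator has the parity of $p$ and $q$-degree $12-\ell_n$. Define $\partial\colon Q_n\to Q_{n-1}$ by
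\[
\partial[p]=
\begin{cases}
a[p']-[p'']a'&\text{for odd $n$, where $p=ap'=p''a'$ with arrows $a,a'$},\\
\sum s[p']t&\text{for even $n$, summing over $p=sp't$ with $st$ of total length 2}.
\end{cases}
\]
This is the minimal projective resolution of the bimodule $A\{12\}$ \cite{Bar,Sko99}. To check this, note that $\partial^2$ telescopes to zero, and that killing the arrows on the right gives the evident periodic resolution of the vertex modules.

The maps $Q_9\to Q_8$ and $Q_5\to Q_4$ have the same form as $Q_1\to Q_0$. The cokernel of the first is $A$. The cokernel of the second is a bimodule $\Omega=A\omega$, where $\omega$ is odd, has $q$-degree 6 and commutes with $A$ without signs. We get the exact complex
\[
K=\big(A\to Q_7\to Q_6\to\cdots\to Q_0\to A\{12\}\big),
\]
placed in homological degrees $0,\dots,9$. Let $K_4$ and $K_8$ be its quotients consisting of the terms of degree at most 4 and at most 8.

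\begin{proposition}\label{prop:twist}
Up to a parity shift, $W(\Delta^2)\simeq K_4$ and $W(\Delta^4)\simeq K_8$.
\end{proposition}

\section{Closed braids with 3 strands}\label{sec:main}

In this section we prove the results of the introduction. The proofs of Propositions \ref{prop:closure} and \ref{prop:twist} are postponed to Sections \ref{sec:proofclosure} and \ref{sec:prooftwist}.

\subsection{The repeating block}

\begin{lemma}\label{lem:block}
The homology of $\Cl(K)$ is $\cB$.
\end{lemma}

\begin{proof}
The group $\tr Q_n$ has a basis of elements $[p]t$, where $pt$ is a closed path and $t$ has length at most 2. Its part of total length $2j$ lies in $q$-degree $12-2j$. We identify that part with the group $\Gamma$ of rank two spanned by $(\alpha\beta)^j$ and $(\beta\alpha)^j$.

Let $\rho$ move the first arrow of a closed path to its end, with the Koszul sign. Then
\[
\rho\,(\alpha\beta)^j=(-1)^{j-1}(\beta\alpha)^j,\qquad\rho\,(\beta\alpha)^j=(\alpha\beta)^j,\qquad\rho^2=(-1)^{j-1}.
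\]
Between copies of $\Gamma$, the trace of $\partial$ is $\rho-1$ for odd $n$ and $1+\rho+\rho^2$ for even $n$. Since $Q_n$ lies in degree $h=8-n$, the complex $\Cl(K)$ splits as follows.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{r|c|l|l}
q&h&\text{complex}&\text{homology}\\ \hline
-2&0&\langle x\rangle&\Z(0,-2)\\
0&0,1&\langle e_1,e_2\rangle\xrightarrow{\rho}\Gamma&0\\
2&0,1,2&\langle u\rangle\to\Gamma\xrightarrow{\rho-1}\Gamma,\quad\rho^2=1&\Z(2,2)\\
4&3,4&\Gamma\xrightarrow{\rho-1}\Gamma,\quad\rho^2=-1&\Z/2(4,4)\\
6&4,5&\Gamma\xrightarrow{2+\rho}\Gamma,\quad\rho^2=1&\Z/3(5,6)\\
8&5,6&\Gamma\xrightarrow{\rho-1}\Gamma,\quad\rho^2=-1&\Z/2(6,8)\\
10&7,8,9&\Gamma\xrightarrow{\rho-1}\Gamma\twoheadrightarrow\langle x\rangle,\quad\rho^2=1&\Z(7,10)\\
12&8,9&\Gamma\xrightarrow{\cong}\langle e_1,e_2\rangle&0\\
14&9&\langle u\rangle&\Z(9,14)
\end{array}
\]
Only the row $q=2$ needs a comment. The image of $1$ in $Q_7$ is a primitive vector, because the cokernel of $A\to Q_7$ embeds in $Q_6$. By Lemma \ref{lem:N} the image of $u$ is primitive as well, so it generates the kernel of $\rho-1$.
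\end{proof}

We write $\cB=F\oplus Y_1\oplus\dots\oplus Y_5$, where $F=\Z(0,-2)\oplus\Z(2,2)$ lies on $\delta=-2$, and
\[
Y_1=\Z(9,14),\quad Y_2=\Z(7,10),\quad Y_3=\Z/2(6,8),\quad Y_4=\Z/3(5,6),\quad Y_5=\Z/2(4,4)
\]
lie on $\delta=-4$.

\subsection{The recursion}

\begin{proposition}\label{prop:les}
For every braid word $b$ there is an exact sequence
\[
\cdots\to\cB^{h,q}\to\cH^{h,q}(\Delta^4b)\to\cH^{h-8,q-12}(b)\xrightarrow{\ \theta_b\ }\cB^{h+1,q}\to\cdots .
\]
If $b'$ is obtained from $b$ by inserting negative letters, and $\iota\colon\cH(b)\to\cH(b')$ is induced by the inclusion $W(b)\subset W(b')$, then $\theta_{b'}\iota=\theta_b$.
\end{proposition}

\begin{proof}
Write $W=W(b)$. There is a termwise split exact sequence of complexes in $\cC$
\[
0\to W[9]\{12\}\to K\otimes_AW\to K_8\otimes_AW\to0 .
\]
By Proposition \ref{prop:twist} the last term is homotopy equivalent to $W(\Delta^4b)$.

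The complex $Ke_i$ is a bounded exact complex of projective left modules. So $K\otimes_AP_{ij}=Ke_i\otimes e_jA$ is contractible, and hence so is $K\otimes_AP$ for any bounded complex $P$ of shifted $P_{ij}$. Let $W^{\geq0}\subset W$ be the subcomplex in non-negative degrees. It projects onto the summand $A$, and both the kernel of this projection and $W/W^{\geq0}$ are complexes of shifted $P_{ij}$. Thus the maps
\[
K\otimes_AW\longleftarrow K\otimes_AW^{\geq0}\longrightarrow K
\]
are homotopy equivalences. Now apply $\Cl$ and use Proposition \ref{prop:closure} and Lemma \ref{lem:block}. All of the displayed maps are natural for the inclusion $W(b)\subset W(b')$, which gives the last claim.
\end{proof}

Note that $\theta_b$ lowers $\delta$ by 6, and that the shift $[8]\{12\}$ lowers it by 4.

\begin{proof}[Proof of Theorem \ref{thm:recursion}]
As $\cH(b)$ lies in $\delta\leq0$ and $\cB$ lies in $\delta\geq-4$, the map $\theta_b$ vanishes. We get a short exact sequence
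\[
0\to\cB\to\cH(\Delta^4b)\to\cH(b)[8]\{12\}\to0 .
\]
The outer terms can share a bidegree only on $\delta=-4$, where the quotient is free. So the sequence splits. The middle term lies in $\delta\leq-2$, so $\Delta^4b$ is admissible.
\end{proof}

\subsection{The initial cases}

\begin{lemma}\label{lem:row3}
For $p\geq1$ we have
\[
\cH(\sigma_1^p)=\Z(0,-2)\oplus\Z(0,0)\oplus\bigoplus_{j=2}^p\big(\Z(j,2j-2)\oplus\Z(j,2j)\big).
\]
\end{lemma}

\begin{proof}
Apply $\Cl$ to Lemma \ref{lem:twostrand}. In $\tr U_1$ the elements $x_1\otimes e_1$, $e_1\otimes x_1$ and $\beta\otimes\alpha$ are equal, so the unlabelled maps vanish. The first map sends $u$ and $e_2$ to a basis of $\tr U_1$, and it kills $e_1$ and $x$.
\end{proof}

\begin{lemma}\label{lem:row4}
For $r\in\Z$ we have $\cH(\Delta^2\sigma_1^r)=F\oplus\Z(4,6)\oplus\Z(4+r,6+2r)\oplus T_r$, where
\[
T_r=
\begin{cases}
\Z/2(4,4)\oplus\bigoplus_{j=2}^{r}\Z/2(4+j,4+2j)&\text{if }r\geq0,\\
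0&\text{if }r=-1,-2,-3,\\
\Z/2(1,0)\oplus\bigoplus_{j=2}^{-r-4}\Z/2(1-j,-2j)&\text{if }r\leq-4.
\end{cases}
\]
\end{lemma}

\begin{proof}
\textbf{Case $r=0$.} Truncating the table in the proof of Lemma \ref{lem:block} at $h=4$ shows that $\Cl(K_4)$ has homology $F\oplus\Z/2(4,4)\oplus\Z^2(4,6)$.

\textbf{Case $r\geq1$.} Let $P$ be the subcomplex in positive degrees of the complex in Lemma \ref{lem:twostrand}. The projection $K_4\otimes_AP\to\Omega[4]\otimes_AP$ is a surjective quasi-isomorphism of bounded complexes of projective bimodules. Its kernel is therefore contractible, and dividing by it gives
\[
W(\Delta^2\sigma_1^r)\simeq\big(A\to Q_7\to\cdots\to Q_4\to\Omega\otimes_AU_1\{2\}\to\cdots\to\Omega\otimes_AU_1\{2r\}\big).
\]
Here $Q_4$ maps onto $\Omega$ and continues by $1\otimes\eta_1$.

The trace of the $j$th copy of $\Omega\otimes_AU_1$ has the basis $t_j=\omega\,e_1\otimes e_1$ in bidegree $(4+j,6+2j)$ and $t_j'=\omega\,x_1\otimes e_1$ in bidegree $(4+j,4+2j)$. Since $\omega$ is odd and commutes with $A$ without signs, in the trace we now have
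\[
\omega\,e_1\otimes x_1=-t_j',\qquad\omega\,\beta\otimes\alpha=-t_j'.
\]
So the two generators of $\Z^2(4,6)$ are sent to $\pm2t_1'$ and $\pm t_1'$, and $t_j$ is sent to $\pm2t_{j+1}'$ for $j<r$. All other new components vanish for degree reasons. This gives the stated groups.

\textbf{Case $r<0$.} The closure of $\Delta^2\sigma_1^r=\sigma_1^{r+2}\sigma_2\sigma_1^2\sigma_2$ is the closure of the 2-braid $\sigma_1^{r+2}$ together with its axis, which has linking number 2 with it. Mirroring this link and reversing the axis gives the closure of $\Delta^2\sigma_1^{-4-r}$. By (O2) and our normalization, this moves free summands from $(h,q)$ to $(4-h,4-q)$ and torsion to $(5-h,4-q)$. That proves the claim for $r\leq-4$. For $r=-1$ and $r=-2$ the links are $T(2,4)$ and the connected sum of two positive Hopf links, so (O3) applies. The same symmetry takes $r=-1$ to $r=-3$.
\end{proof}

For the remaining braids $\theta_b$ does not vanish. We determine it by comparison with one thin knot. For $p\geq1$ put
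\[
G_p=F\oplus\bigoplus_{p<j\leq5}Y_j\oplus\bigoplus_{j=3}^p\Z(8-j,14-2j).
\]

\begin{lemma}\label{lem:row567}
For $p\geq1$ we have
\begin{align*}
\cH(\Delta^4\sigma_1^{-p}\sigma_2^{-1})&=G_p,\\
\cH(\Delta^4\sigma_1^{-p})&=G_p\oplus\Z(8,12)\oplus\bigoplus_{j=2}^p\Z(8-j,12-2j),\\
\cH(\Delta^4)&=G_1\oplus\Z(8,10)\oplus\Z^2(8,12).
\end{align*}
\end{lemma}

\begin{proof}
Put $b_p=\sigma_1^{-p}\sigma_2^{-1}$. By (\ref{eq:T2p}) and duality, $\cH(b_p)$ is free on $\delta=2$. It has generators $c_1$ in bidegree $(0,2)$ and $c_j$ in bidegree $(-j,2-2j)$ for $2\leq j\leq p$. By degrees, $\theta(c_j)\in Y_j$ for $j\leq5$, and $\theta(c_j)=0$ for $j>5$.

The quotient of the complex of $b_{p+1}$ by that of $b_p$ is the complex of an unknot. Counting ranks in the skein sequence shows that $\cH(b_p)\to\cH(b_{p+1})$ is injective with cokernel $\Z$. So it sends $c_j$ to $\pm c_j$. By Proposition \ref{prop:les}, the element $\theta(c_j)$ is then independent of $p\geq j$, up to sign.

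By (\ref{eq:conj}) the braid $\Delta^4b_5$ is conjugate to $\Delta^2\sigma_1^{-1}\sigma_2$, whose homology lies on $\delta=-2$ by (\ref{eq:thin}). So $\theta_{b_5}$ maps onto $Y_1\oplus\dots\oplus Y_5$, and $\theta(c_j)$ generates $Y_j$ for every $j\leq5$. The kernel of $\theta_{b_p}$ is thus free, with one generator in the bidegree of each of $c_3,\dots,c_p$. Proposition \ref{prop:les} gives the first formula.

By Lemma \ref{lem:row3} and duality, $\cH(\sigma_1^{-p})$ is free, with rank $p$ on each of $\delta=0$ and $\delta=2$. Consider the skein sequence of the inclusion $W(\sigma_1^{-p})\subset W(b_p)$. Its third term is a shift of the homology of $T(2,-p)$, which is free of rank $p$ on a single diagonal. Since $\cH(b_p)$ vanishes on $\delta=0$, the third term maps onto the part of $\cH(\sigma_1^{-p})$ on $\delta=0$, and hence isomorphically onto it. So the part on $\delta=2$ maps isomorphically to $\cH(b_p)$, and $\theta$ is known there by naturality. On $\delta=0$ it vanishes by degrees. The kernel is again free, and the second formula follows.

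Finally, the trivial braid has $\cH(1)=\Cl(A)=\Z(0,2)\oplus\Z^2(0,0)\oplus\Z(0,-2)$. The generator $u$ of $\Z(0,2)$ maps to a generator of $\cH^{0,2}(\sigma_1^{-1})$. So $\theta_1(u)$ generates $Y_1$, while $\theta_1$ vanishes on the other summands. This gives the third formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the three families of Section \ref{sec:murasugi}. Up to conjugacy, mirroring preserves each of them. It replaces $k$ by $-k$ in the first two, and it also replaces $r$ by $-r$. By (\ref{eq:conj}) it replaces $(k,p)$ by $(1-k,4-p)$ in the third. So we may assume that $k\geq0$ in the first family, that $k\geq1$ or else $k=0$ and $r\geq1$ in the second, and that $k\geq1$ in the third.

Removing factors $\Delta^4$ now leads from the first family to row 1 of Table \ref{table}. From the second it leads to row 4 if $k$ is odd, and to row 3, 6 or 7 if $k$ is even. From the third it leads to row 2 if $k$ is odd, by (\ref{eq:conj}), and to row 5 if $k$ is even.

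Row 1 follows from (\ref{eq:thin}) and (O1), row 2 is (\ref{eq:T2p}), and the other rows are Lemmas \ref{lem:row3}--\ref{lem:row567}. Each group in the table is either free and contained in $\delta\leq0$, or contained in $\delta\leq-2$. So every $v$ is admissible, and we can apply Theorem \ref{thm:recursion} $m$ times.
\end{proof}

\subsection{Torsion, complexity and quasi-alternating links}

\begin{proof}[Proof of Corollary \ref{cor:torsion}]
The claim about torsion follows from Theorem \ref{thm:main}, (O1) and (O2).

The quotient of the braid group by $\Delta^2$ is $\Z/2*\Z/3$. Cyclic reduction in this free product finds the normal form of Section \ref{sec:murasugi} up to the exponent $k$, and the exponent sum then gives $k$. This takes polynomial time, and the normal form has length linear in that of the input. Beyond this, Theorem \ref{thm:main} requires only the Jones polynomial of a closed 3-braid. It is computed in polynomial time by multiplying in the Temperley--Lieb algebra on three strands, which has rank five.
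\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qa}]
One direction is (O3). For the other, suppose that the homology is torsion-free. Both properties are invariant under mirroring, so the braid is trivial or as in Theorem \ref{thm:main}. Since $\cB$ has torsion, $m=0$. So $v$ lies in row 1, 2 or 3, in row 4 with $-3\leq r\leq-1$, or in row 6 with $p\geq5$.

The trivial braid and row 3 give split links, which have determinant zero. In row 6 with $p\geq5$ the homology has rank $p$ on each of two adjacent diagonals, so the determinant is zero again. The links of row 1 are quasi-alternating, and the remaining ones are non-split and alternating.
\end{proof}

\section{Proof of Proposition \ref{prop:closure}}\label{sec:proofclosure}

Let $b$ have $n$ letters. The complex $W(b)$ is a cube whose vertices $M_I$ are indexed by the resolutions $I$ of $\widehat b$. A factor $A$ corresponds to the oriented smoothing and a factor $U_i$ to the cup-cap smoothing. Write $d_c$ and $\chi_c$ for the maps $d$ and $\chi$ in the factor of the crossing $c$. The map $\chi_c$ commutes with $d_{c'}$ for $c'\neq c$. We compare $\Cl(W(b))$ with the cube of Section \ref{sec:odd}, first on vertices, then on edges and finally on ladybug faces.

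\subsection{Vertices}

A \emph{level} is a place between two cyclically consecutive letters. At each level the diagram has three points, and in a given resolution we write $a_1,a_2,a_3$ for the circles through them. We assign operators to their differences by
\begin{equation}\label{eq:dots}
a_1-a_2\longmapsto L_{x_2},\qquad a_2-a_3\longmapsto L_{x_1},
\end{equation}
acting at that level of the tensor product. At the level which joins the two ends of the word this is unambiguous, since $L_c=R_c$ after applying $\Cl$. These operators anticommute with every $d_c$.

We claim that (\ref{eq:dots}) makes $\Cl(M_I)$ a free $\Lambda^*V(I)$-module on one generator $g_I$, which has $q$-degree $\operatorname{rank}V(I)+h$.

At the oriented resolution $M_I=A$, and all levels give the same operators. By Lemma \ref{lem:N},
\[
x_1u=e_2,\qquad x_2u=-e_1,\qquad x_2x_1u=x=-x_1x_2u,\qquad x_1x_1u=x_2x_2u=0.
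\]
So the claim holds with $g_I=u$.

At any other vertex, let $U_{i_1},\dots,U_{i_k}$ be the factors other than $A$, in cyclic order. Then $\Cl(M_I)$ is a shift of the tensor product of the groups $e_{i_j}Ae_{i_{j+1}}$, one for each of the $k$ gaps between these factors. The resolution has a small circle in each gap with $i_j=i_{j+1}$, and exactly one further circle.

In a gap with $i_j=i_{j+1}=i$ the group is $\langle e_i,x_i\rangle$. There $L_{x_i}$ acts by multiplication and corresponds to plus or minus the difference of the small circle and the further circle. The other operator and the other difference are both zero. In a gap with $i_j\neq i_{j+1}$ the group has rank one, and both operators and both differences are zero. So the module is free on the tensor product $g_I$ of the idempotents and arrows. The shifts in $W(b)$ contribute $k+h$ to its degree and each arrow contributes $-1$. This proves the claim, and the grading is that of Section \ref{sec:odd} shifted by $\{-\wri(b)\}$.

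\subsection{Edges}

Let $a_j$ and $a_j'$ refer to the levels before and after a crossing $c$. The strand not involved in $c$ gives the same circle at both levels. So by (\ref{eq:dots}) the four operators in (\ref{eq:slide}) are
\[
a_1-a_2',\qquad a_2-a_1',\qquad a_3'-a_2,\qquad a_2'-a_3 .
\]
For $\sigma_i$ this is, up to sign, the difference of the two ends of the strand from position $i$ to position $i+1$. For $\sigma_i^{-1}$ it is the difference of the ends of the other strand. Depending on the drawing convention, these are the over-strands at all crossings or the under-strands at all crossings. We call them the \emph{marked} strands.

Choose arrows at the crossings. Let $X_c$ be the difference of the ends of the marked strand at $c$, with positive sign for the end on the arc at the tail of the arrow in the 0-smoothing. After changing the sign of $\chi_c$ if necessary,
\begin{equation}\label{eq:X}
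d_c\chi_c-\chi_cd_c=X_c .
\end{equation}

Consider an edge of the cube in the direction $c$. Let $I$ be its end with more circles and $I'$ its other end. One of $d_c,\chi_c$ goes from $I$ to $I'$, and by degrees it sends $g_I$ to $\lambda g_{I'}$ with $\lambda\in\Z$. The other sends $g_{I'}$ to $y\,g_I$ with $y\in V(I)$. By (\ref{eq:X}) we have $\lambda y=\pm X_c$. In $V(I)$ the element $X_c$ is the difference of the two circles which meet at $c$, so it is primitive. Hence $\lambda=\pm1$ and $y=\pm X_c$.

Let $\varepsilon_I=(-1)^k$, where $k$ is the number of merges on an increasing path from the initial vertex to $I$. This number is determined by the length of the path and the numbers of circles at its ends. Identify $\Lambda^*V(I)$ with $\Cl(M_I)$ by
\[
\xi\longmapsto\varepsilon_I^{\deg\xi}\,\xi\,g_I .
\]
The map $d_c$ anticommutes with the operators (\ref{eq:dots}), so it is determined by its value on the generator. Along a merge $\varepsilon$ changes sign, and $d_c$ becomes plus or minus the merge map. Along a split $\varepsilon$ is constant, and $d_c$ becomes $\xi\mapsto\pm X_c\wedge\tilde\xi$. So every edge map is that of Section \ref{sec:odd} up to sign. All faces anticommute, because $\Cl(W(b))$ is a complex.

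\subsection{Ladybugs}

It remains to check the product of the signs around a ladybug face. Call its crossings 1 and 2. The splits out of the vertex $00$ produce circles $a,a'$ at $10$ and $f,f'$ at $01$, named so that the arrows point from $a$ to $a'$ and from $f$ to $f'$. In the exterior algebras write
\[
d_1(1_{00})=\lambda_1(a-a'),\quad d_2(1_{00})=\lambda_2(f-f'),\quad d_2(1_{10})=\kappa_21_{11},\quad d_1(1_{01})=\kappa_11_{11},
\]
so that the four edge signs are $\lambda_1,\lambda_2,\kappa_1,\kappa_2$. Also write
\[
\chi_1(1_{10})=\nu\,1_{00},\qquad\chi_1(1_{11})=\tau\,(f-f').
\]
Let $X_1=s(a-a')$ at $10$ and $X_1=s'(f-f')$ at $01$, with $s,s'=\pm1$. We have $\varepsilon_{10}=\varepsilon_{01}=:\varepsilon$. Equation (\ref{eq:X}) at these two vertices, and the equation $d_2\chi_1=\chi_1d_2$ at $10$, give
\[
\nu\lambda_1=\varepsilon s,\qquad-\kappa_1\tau=\varepsilon s',\qquad\nu\lambda_2=\kappa_2\tau .
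\]
Therefore $\lambda_1\lambda_2\kappa_1\kappa_2=-ss'$.

The sign $s$ is the same for all crossings, since a crossing with its arrow and its marked strand is unique up to rotation. The sign $s'$ records whether the tail of arrow 1 lies on $f$ or on $f'$. It depends only on the configuration in the oriented sphere, and it changes when either arrow is reversed. Up to isotopy there are exactly two ladybug configurations with ordered arrows, and they are the types X and Y. So the product of the signs is $+1$ for one type and $-1$ for the other, as required. \qed

\section{Proof of Proposition \ref{prop:twist}}\label{sec:prooftwist}

We first compute the homology of $W(\Delta^2)$ as a left module, then find the right action, and finally compare with the resolution $Q$.

\subsection{The left action}

Put $P_i=Ae_i$ and $\mathsf T_i=W(\sigma_i)\otimes_A-$. The complex $\mathsf T_iP_i$ is $P_i\to P_i\otimes\langle e_i,x_i\rangle[1]\{2\}$, with $e_i\mapsto x_i\otimes e_i-e_i\otimes x_i$. Matching $P_i$ with $P_i\otimes x_i$ gives
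\[
\mathsf T_iP_i\simeq P_i[1]\{2\}.
\]

For $j\neq i$ we have $\mathsf T_jP_i=(P_i\to P_j[1]\{1\})$, where the map multiplies by an arrow, up to sign. So $\mathsf T_i\mathsf T_jP_i$ has five summands. These are $P_i$ in degree 0, then $P_j\{1\}$, $P_i\otimes x_i$ and $P_i\otimes e_i$ in degree 1, and $P_i\otimes e_iAe_j$ in degree 2. Match the first with $P_i\otimes x_i$, and match $P_i\otimes e_i$ with the last. The two arrows lie between different pairs of degrees, so this is a Morse matching, and
\[
\mathsf T_i\mathsf T_jP_i\simeq P_j[1]\{1\}.
\]

Hence $\mathsf T_1\mathsf T_2\mathsf T_1$ interchanges $P_1$ and $P_2$, with the shift $[2]\{3\}$. It follows that $W(\Delta^2)$ has homology only in degree 4. Call this bimodule $H$. Each $He_i$ is isomorphic to $P_i\{6\}$ as a left module, with a generator $\omega_i\in e_iHe_i$.

\subsection{The right action}

On $W(\sigma_1)$ we have $R_{x_2}=L_{x_2}$, and $R_{x_1}$ is homotopic to $L_{x_1+x_2}$ by (\ref{eq:slide}). On $W(\sigma_2)$ we have $R_{x_1}=L_{x_1}$, and $R_{x_2}$ is homotopic to $L_{x_2-x_1}$. Composing these substitutions, on $W(\Delta)$ we find that $R_{x_1}\simeq L_{x_2}$ and $R_{x_2}\simeq-L_{x_1}$. So $R_{x_i}=-L_{x_i}$ on $H$.

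By degrees, $\omega_1\alpha=\lambda\alpha\omega_2$ and $\omega_2\beta=\lambda'\beta\omega_1$ for some integers $\lambda,\lambda'$. Then $\omega_1x_1=\lambda\lambda'x_1\omega_1$, and $R_{x_1}=-L_{x_1}$ gives $\lambda\lambda'=-(-1)^{|\omega_1|}$. In particular $\omega_1$ and $\omega_2$ have the same parity. After changing the sign of $\omega_2$ we may assume that $\lambda'=1$.

If the $\omega_i$ are odd, then $\lambda=1$ and $H\cong\Omega$. If they are even, then $\lambda=-1$ and $\Pi H\cong\Omega$. As all terms of $W(\Delta^2)$ and its homology are projective on each side, the homology of $W(\Delta^4)$ is $H\otimes_AH$, in degree 8. Up to a parity shift this is $\Omega\otimes_A\Omega\cong A\{12\}$.

\subsection{Comparison with the resolution}

Let $(C,C',\ell)$ be $(W(\Delta^2),K_4,4)$ or $(W(\Delta^4),K_8,8)$. Both complexes are bounded, start in degree 0 and are projective in positive degrees. Both have homology only in degree $\ell$, and after a parity shift these homologies are isomorphic. The part of $C$ above degree $\ell$ is exact and projective, so we can split off a contractible summand and assume that $C$ ends in degree $\ell$.

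By projectivity, the isomorphism on homology and its inverse lift to chain maps $f\colon C\to C'$ and $g\colon C'\to C$ in degrees $\ell,\dots,1$. They restrict to degree 0, since the terms there are the kernels of the differentials in degree 1. In the same way we construct maps $\phi\colon C^i\to C^{i-1}$ for $i=\ell,\dots,1$ with $gf-1=d\phi+\phi d$ in positive degrees. In degree 0 the map $gf-1-\phi d$ is killed by the injective differential, so it vanishes too. Thus $gf\simeq1$, and likewise $fg\simeq1$. \qed

\section*{Appendix A: the initial groups $\cH(v)$}
\addcontentsline{toc}{section}{Appendix A: the initial groups}

In Table \ref{table}, $F=\Z(0,-2)\oplus\Z(2,2)$ and
\[
G_p=F\oplus\bigoplus_{p<j\leq5}Y_j\oplus\bigoplus_{j=3}^p\Z(8-j,14-2j),
\]
with $Y_2=\Z(7,10)$, $Y_3=\Z/2(6,8)$, $Y_4=\Z/3(5,6)$ and $Y_5=\Z/2(4,4)$. The groups $T_r$ are the sums of copies of $\Z/2$ given in Lemma \ref{lem:row4}. In row 1, $n_h$ is the absolute value of the coefficient of $\mathsf q^{2h-2k+\wri(v)}$ in $J(\widehat v)$.

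\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|l|l|}
\hline
&$v$&$\cH(v)$\\ \hline\hline
1&$\Delta^{2k}w$, $w$ alternating, $k=0,1$&$\bigoplus_h\Z^{n_h}(h,2h-2k)$\\ \hline
2&$\sigma_1^p\sigma_2$, $p=1,2,3$&$\Z(0,-2)\oplus\bigoplus_{j=2}^p\Z(j,2j-2)$\\ \hline
3&$\sigma_1^p$, $p\geq1$&$\Z(0,-2)\oplus\Z(0,0)\oplus\bigoplus_{j=2}^p\big(\Z(j,2j-2)\oplus\Z(j,2j)\big)$\\ \hline
4&$\Delta^2\sigma_1^r$, $r\in\Z$&$F\oplus\Z(4,6)\oplus\Z(4+r,6+2r)\oplus T_r$\\ \hline
5&$\Delta^4\sigma_1^{-p}\sigma_2^{-1}$, $p=1,2,3$&$G_p$\\ \hline
6&$\Delta^4\sigma_1^{-p}$, $p\geq1$&$G_p\oplus\Z(8,12)\oplus\bigoplus_{j=2}^p\Z(8-j,12-2j)$\\ \hline
7&$\Delta^4$&$G_1\oplus\Z(8,10)\oplus\Z^2(8,12)$\\ \hline
\end{tabular}
\caption{The initial cases of Theorem \ref{thm:main}. To obtain $\Khr(\widehat v)$, add $\wri(v)$ to the second degree.}
\label{table}
\end{table}

\end{document}
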